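\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}

\title{Learning Linear Dynamical Systems\\ with One Cholesky Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bakshi, Liu, Moitra and Yau proved that a marginally stable linear dynamical system with well-conditioned observability and controllability matrices can be learned from one trajectory in polynomial time, even if the noise has only two moments. We give a short, self-contained proof of their theorem. Our estimator of the Markov parameters is a closed formula built from one Cholesky factorization. It is analyzed by one variance computation and the AM--GM inequality, with no convex program, anti-concentration, net, decoupling or self-normalized tail bound. Under the same assumptions, the proof also improves the dependence of the trajectory length on the accuracy from $\log^3(1/\epsilon)/\epsilon^4$ to $1/\epsilon^2$.
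\end{abstract}

\section{Introduction}

A linear dynamical system turns inputs $u_t$ of dimension $p$ into outputs $y_t$ of dimension $m$ through a hidden state $x_t$ of dimension $n$:
\begin{equation}\label{eq:lds}
\begin{split}
x_{t+1}&=Ax_t+Bu_t+w_t,\\
y_t&=Cx_t+Du_t+z_t .
\end{split}
\end{equation}
The vectors $w_t$ and $z_t$ are unobserved noise. A learner sees the inputs and outputs of a single run and must recover $A,B,C,D$, up to a change of basis in the state space.

The usual route is to estimate the \emph{Markov parameters}
\[
X_0=D,\qquad X_j=CA^{j-1}B\quad(j\ge1),
\]
and then to factor them by the method of Ho and Kalman \cite{HK66}. The first step is the hard one. For independent isotropic inputs we have $\E[y_{t+j}u_t^\top]=X_j$. But when $A$ has eigenvalues on the unit circle, the outputs grow with time, and the average of $y_{t+j}u_t^\top$ over $t$ need not converge to $X_j$.

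\subsection{Previous Work}

Simchowitz, Boczar and Recht \cite{SBR19} dealt with this growth by \emph{prefiltering}: fit a linear filter that predicts an output from earlier outputs, and subtract the prediction. For Gaussian inputs they proved an oracle inequality, which bounds the estimation error in terms of the best fixed filter. Their proof uses self-normalized tail bounds and chaining. They control the best filter through the spectrum of $A$, or through a condition they call strong observability.

Bakshi, Liu, Moitra and Yau \cite{BLMY23} obtained a bound that is polynomial in all parameters and allows heavy tails. This is the theorem we reprove. They too subtract a fitted filter, and their analysis has three parts.
\begin{itemize}
\item[(1)] \textbf{A convex program.} The filter is a solution to a system of constraints at widely spaced times, which is shown to be feasible.
\item[(2)] \textbf{Anti-concentration and a net.} A fixed bad filter is shown to violate a constraint with very high probability. A union bound over a fine net then excludes all bad filters.
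\item[(3)] \textbf{Decoupling.} The variance of the estimator is expanded for a fixed filter. A matrix inequality transfers the bound to the fitted filter.
\end{itemize}
In both papers, much of the effort goes into controlling a filter that depends on the whole trajectory. This suggests a question.
\begin{quote}\centering
\emph{Can the outputs be stabilized without having to analyze a fitted filter?}
\end{quote}

\subsection{Our Assumptions}

We use the assumptions of \cite{BLMY23}, stated in full in Section~\ref{sec:setup}. The eigenvalues of $A$ lie in the closed unit disk, and Jordan blocks of any size are allowed. The observability and controllability matrices of some order $s$ are well conditioned. The inputs are isotropic with bounded fourth moments, and the noise has bounded covariance.

\subsection{Our Results}

Cut the trajectory into blocks of length $3s+1$. From each block take the first $s$ outputs, the remaining $2s+1$ outputs, and the input at step $s+1$. Make these the columns of three matrices $H$, $R$ and $V$. Our estimate of the stacked Markov parameters $X_0,\dots,X_{2s}$ is
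\begin{equation}\label{eq:estimator}
\hat G=\frac{RWV^*}{\tr W},
\end{equation}
where $W$ is the inverse of the upper triangular Cholesky factor of $I+H^*H$.

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]
Under the assumptions above, estimator \eqref{eq:estimator} followed by the Ho--Kalman method recovers $A,B,C,D$ to error $\epsilon$, up to similarity, with probability $9/10$. It runs in polynomial time, and the trajectory length is $1/\epsilon^2$ times a fixed polynomial in the system parameters.
\end{theorem}

This is the main theorem of \cite{BLMY23}, with a shorter trajectory. We prove every step, including the stability of the Ho--Kalman method, from textbook linear algebra and probability. The lower bound in \cite{BLMY23} is a separate result, which we do not revisit.

\section{Related Work}

\paragraph{Sources of the ideas.}
The plan of correlating stabilized outputs with inputs comes from \cite{SBR19,BLMY23}. The predictor $\Phi$ that we build from observability and the polynomial growth of the powers of $A$ are both used in \cite{BLMY23}. Comparison with a fixed predictor is the idea behind the oracle inequality of \cite{SBR19}. Splitting outputs into a past and a future is standard in subspace identification \cite{VD96}.

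The columns of $RW$ are the normalized prediction errors of online ridge regression, a regularized form of the recursive residuals of Brown, Durbin and Evans \cite{BDE75}. In that language, our inequality \eqref{eq:oracle} is one direction of an identity of Zhdanov and Kalnishkan \cite{ZK11}, implicit in \cite{AW01}. The use of a determinant to control growing regressors goes back at least to Lai and Wei \cite{LW82}. Weights chosen to preserve a martingale structure appear in adaptive inference \cite{DMST18}. What we add is the estimator \eqref{eq:estimator} and its analysis, in which the normalized errors are used as they are and AM--GM shows that enough signal remains.

Oymak and Ozay \cite{OO19} proved the stability bound for the Ho--Kalman method that \cite{BLMY23} invokes. Bounds linear in the perturbation are also known, see for example \cite{TP19}. We include a proof for completeness, using the choice of basis familiar from spectral learning of hidden Markov models \cite{HKZ12}.

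\paragraph{Neighboring settings.}
Online least squares has been used to predict the outputs of marginally stable systems without identifying them \cite{GLS20,PZ26}. Recent identification results cover heavy-tailed noise in exponentially stable autoregressions \cite{YS26}, and Gaussian systems under stabilizing feedback with no poles on the unit circle \cite{AJA26}. We know of no earlier proof of the full theorem other than that of \cite{BLMY23}.

\section{Technical Overview}

\subsection{A Thought Experiment}

Suppose we knew $A$ and $C$. By observability, the first $s$ outputs of a block determine the state at its start, up to an error created inside the block. So there is a matrix $\Phi$ of moderate norm for which this state cancels from the corresponding column of $R-\Phi H$. These columns are independent and have bounded variance, and correlating them with the inputs $V$ would give the Markov parameters.

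\subsection{Stabilizing Without Knowing the Predictor}

We do not know $\Phi$, but for every matrix $W$,
\[
RW=(R-\Phi H)\,W+\Phi\,(HW).
\]
Thus $RW$ is small whenever $W$ and $HW$ are bounded, and this condition does not involve $\Phi$. We meet it by running Gram--Schmidt on the columns of $\left[\begin{smallmatrix}I\\H\end{smallmatrix}\right]$, which produces $\left[\begin{smallmatrix}W\\HW\end{smallmatrix}\right]$. Three properties of Gram--Schmidt give the three lemmas of the analysis.

\paragraph{Orthonormality bounds the size.}
The new columns are orthonormal. With $N$ blocks, this makes $\norm{RW}_F^2$ of order $N$, however large the state becomes (Lemma~\ref{lem:size}).

\paragraph{Triangularity gives a martingale.}
Column $i$ of $W$ is determined before column $i$ of $V$ is drawn. Hence $RWV^*$ is $\tr W$ times the Markov parameters, plus a martingale of order $\sqrt N$ (Lemma~\ref{lem:variance}).

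\paragraph{Volume preserves the signal.}
The matrix $I+H^*H$ has at most $ms$ eigenvalues other than $1$, and they grow only polynomially in $N$. So $(\det W)^{1/N}$ tends to $1$, and AM--GM gives $\tr W\ge N/2$ (Lemma~\ref{lem:trace}).

\section{Formal Setup}\label{sec:setup}

We write $M^*$ for the conjugate transpose, $M^\dagger$ for the pseudoinverse and $\sigma_n(M)$ for the $n$-th largest singular value. The operator and Frobenius norms are $\norm M$ and $\norm M_F$. Semicolons denote vertical stacking.

\begin{model}[Linear Dynamical System]
The matrices $A,B,C,D$ are real or complex, of sizes $n\times n$, $n\times p$, $m\times n$ and $m\times p$. The recursion \eqref{eq:lds} runs from $t=0$ with inputs $u_t\in\mathbb R^p$. The learner receives $(u_t,y_t)$ for $1\le t\le T$.
\end{model}

\begin{definition}[Assumptions on the System]\label{def:system}
Let $O_k=(C;CA;\dots;CA^{k-1})$ and $Q_k=[B\ \ AB\ \cdots\ A^{k-1}B]$. We assume that $\norm B,\norm C\ge1$ and that every eigenvalue of $A$ has modulus at most $1$. We also assume, for some integer $s\ge1$ and some $\kappa\ge1$, that
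\[
\norm{O_{2s}}\le\kappa\,\sigma_n(O_s),\qquad \norm{Q_{2s}}\le\kappa\,\sigma_n(Q_s).
\]
In particular $O_s$ and $Q_s$ have rank $n$.
\end{definition}

\begin{definition}[Assumptions on the Inputs and Noise]\label{def:noise}
The vectors $x_0$ and $u_t,w_t,z_t$ $(t\ge0)$ are mutually independent and have mean zero. Their laws may vary with $t$. For some $K,\sigma_w,\sigma_z,\sigma_0\ge1$,
\begin{gather*}
\E u_tu_t^*=I,\qquad \E\langle a,u_t\rangle^4\le K\norm a^4\quad\text{for all }a\in\mathbb R^p,\\
\E w_tw_t^*\preceq\sigma_wI,\qquad \E z_tz_t^*\preceq\sigma_zI,\qquad \E x_0x_0^*\preceq\sigma_0I .
\end{gather*}
\end{definition}

We write $\poly(\calS)$ for a fixed polynomial in
\[
\calS=\{\norm A,\norm B,\norm C,\norm D,m,n,p,s,\kappa,K,1/\delta,\sigma_w,\sigma_z,\log\sigma_0\},
\]
where $\delta$ is the failure probability. The theorem in \cite{BLMY23} is stated after absorbing the initial state into $w_0$, so that $x_0=0$. In that case we may take $\sigma_0=1$, and $\calS$ is their list of parameters.

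\section{Preliminaries}

Since $C$ is a block of $O_{2s}$ and $B$ is a block of $Q_{2s}$, Definition~\ref{def:system} gives
\begin{equation}\label{eq:sigmamin}
\sigma_n(O_s)\ge\norm C/\kappa\ge1/\kappa,\qquad \sigma_n(Q_s)\ge\norm B/\kappa\ge1/\kappa .
\end{equation}

\begin{lemma}[Powers of $A$]\label{lem:powers}
\textup{(a)} We have $\norm{A^j}\le\kappa$ for $0\le j\le s$, and hence $\norm{A^j}\le\kappa^3$ for $0\le j\le3s$.
\textup{(b)} For $T\ge1$ and $0\le t\le T$ we have $\norm{A^t}\le(2\kappa T)^n$.
\end{lemma}

\begin{proof}
(a) For $j\le s$, the matrix $O_sA^j$ is a submatrix of $O_{2s}$. So $\sigma_n(O_s)\norm{A^j}\le\norm{O_sA^j}\le\norm{O_{2s}}$.

(b) Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$. Put $P_j=\prod_{k\le j}(A-\lambda_kI)$ and $a_j=\max_{0\le t\le T}\norm{A^tP_j}$. Then $P_0=I$, $\norm{P_j}\le(2\kappa)^j$, and $a_n=0$ by the Cayley--Hamilton theorem. The identity $A^{t+1}P_j=\lambda_{j+1}A^tP_j+A^tP_{j+1}$ shows that $\norm{A^tP_j}$ grows by at most $a_{j+1}$ per step. Thus $a_j\le(2\kappa)^j+Ta_{j+1}$, and $a_0\le\sum_{j<n}(2\kappa T)^j\le(2\kappa T)^n$.
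\end{proof}

Unrolling \eqref{eq:lds} from any time $\tau$ gives
\begin{equation}\label{eq:unroll}
y_{\tau+j}=CA^jx_\tau+e_{\tau,j},\qquad
e_{\tau,j}=\sum_{k=0}^{j}X_{j-k}u_{\tau+k}+\sum_{k=0}^{j-1}CA^{j-1-k}w_{\tau+k}+z_{\tau+j}.
\end{equation}
The terms of $e_{\tau,j}$ are independent and centered, so their second moments add. Setting
\[
\nu=m\left(\norm C^2(\norm B^2+\sigma_w)+\norm D^2+\sigma_z\right),
\]
we obtain
\begin{equation}\label{eq:moment}
\E\norm{e_{\tau,j}}^2\le(j+1)\,\nu\max_{0\le k\le j}\norm{A^k}^2 .
\end{equation}

\section{Algorithm}

Let $\ell=3s+1$ and $G=(X_0;X_1;\dots;X_{2s})$. As in \cite{BLMY23}, the algorithm uses $s$, and its Ho--Kalman step uses $n$.

\begin{mdframed}
\begin{algorithm}[Learning by Cholesky Factorization]\label{alg:main}\mbox{}
\begin{description}
\item[Input:] The pairs $(u_t,y_t)$ for $1\le t\le T$, and the integers $s$ and $n$.
\item[Operation:]\mbox{}
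\begin{enumerate}
\item \textbf{Blocks.} Let $N=\lfloor T/\ell\rfloor$. For $1\le i\le N$ and $\tau=(i-1)\ell+1$, define the \emph{history}, \emph{probe} and \emph{response} of block $i$ by
\[
h_i=(y_\tau;\dots;y_{\tau+s-1}),\qquad v_i=u_{\tau+s},\qquad r_i=(y_{\tau+s};\dots;y_{\tau+3s}).
\]
Let $H,V,R$ be the matrices with columns $h_i,v_i,r_i$.
\item \textbf{Stabilization.} Factor $I+H^*H=LL^*$, with $L$ lower triangular with positive diagonal. Let $W=(L^*)^{-1}$.
\item \textbf{Markov parameters.} Let $\hat G=(\hat X_0;\dots;\hat X_{2s})=RWV^*/\tr W$.
\end{enumerate}
\item[Output:] The matrices $\hat A,\hat B,\hat C,\hat D$ that Algorithm~\ref{alg:hk} computes from $\hat G$.
\end{description}
\end{algorithm}
\end{mdframed}

\begin{theorem}[Learning a Linear Dynamical System]\label{thm:main}
Let $0<\epsilon,\delta<1$, and let the assumptions of Section~\ref{sec:setup} hold. There is $T_0=\poly(\calS)/\epsilon^2$ such that for every $T\ge T_0$, with probability at least $1-\delta$, the output of Algorithm~\ref{alg:main} satisfies
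\[
\max\left(\norm{A-U^{-1}\hat AU},\ \norm{B-U^{-1}\hat B},\ \norm{C-\hat CU},\ \norm{D-\hat D}\right)\le\epsilon
\]
for some invertible $U$. Run on the first $T_0$ samples, the algorithm takes time $\poly(\calS,1/\epsilon)$.
\end{theorem}

Running time counts arithmetic operations, and we treat the singular value decomposition as a polynomial-time primitive, as \cite{BLMY23} does. The probabilistic content of the theorem is the following bound, in which
\[
\Gamma=\ell^3\kappa^{14}\nu,\qquad \Lambda=n\sigma_0\Gamma/\delta,\qquad N_0=10\,msn\log_2\Lambda .
\]
Both $\Gamma$ and $N_0$ are at most $\poly(\calS)$.

\begin{theorem}[Learning the Markov Parameters]\label{thm:markov}
If $N\ge N_0$, then with probability at least $1-\delta$,
\[
\norm{\hat G-G}_F^2\le\frac{32Kp\,\Gamma}{\delta N}.
\]
\end{theorem}

We prove Theorem~\ref{thm:markov} in Section~\ref{sec:analysis} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:hk}.

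\section{Analysis of Algorithm~\ref{alg:main}}\label{sec:analysis}

The algorithm ignores an incomplete last block, so we assume $T=\ell N$. The matrix $W$ is upper triangular with positive diagonal, and
\begin{equation}\label{eq:orth}
W^*W+(HW)^*(HW)=W^*(I+H^*H)W=I .
\end{equation}
The leading $i\times i$ block of $L$ is the Cholesky factor of the leading $i\times i$ block of $I+H^*H$. Therefore \emph{column $i$ of $W$ is a function of $h_1,\dots,h_i$ alone.}

\begin{lemma}[The Stabilized Responses Are Small]\label{lem:size}
$\E\norm{RW}_F^2\le2N\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:orth}, the matrix $(W;HW)$ has operator norm $1$. So for every $\Phi$,
\begin{equation}\label{eq:oracle}
\norm{RW}_F^2=\left\lVert\begin{bmatrix}R-\Phi H&\Phi\end{bmatrix}\begin{bmatrix}W\\HW\end{bmatrix}\right\rVert_F^2\le\norm{R-\Phi H}_F^2+\norm\Phi_F^2 .
\end{equation}
Take $\Phi=(CA^s;\dots;CA^{3s})\,O_s^\dagger$. By \eqref{eq:sigmamin} and Lemma~\ref{lem:powers}(a), each of its $2s+1$ blocks $CA^jO_s^\dagger$ has norm at most $\kappa^4$. Hence $1+\norm\Phi^2\le\ell\kappa^8$ and $\norm\Phi_F^2\le\ell m\kappa^8\le\Gamma$.

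Let block $i$ start at time $\tau$. By \eqref{eq:unroll}, the state $x_\tau$ contributes $O_sx_\tau$ to $h_i$. Since $O_s^\dagger O_s=I$, it contributes $\Phi O_sx_\tau$ to $r_i$. It therefore cancels from the difference:
\[
r_i-\Phi h_i=\begin{bmatrix}-\Phi&I\end{bmatrix}(e_{\tau,0};\dots;e_{\tau,3s}).
\]
Now \eqref{eq:moment} gives $\E\norm{r_i-\Phi h_i}^2\le\ell\kappa^8\cdot\ell^2\kappa^6\nu=\Gamma$. So the right side of \eqref{eq:oracle} has expectation at most $(N+1)\Gamma$.
\end{proof}

\begin{lemma}[Variance Bound]\label{lem:variance}
$\E\norm{RWV^*-(\tr W)\,G}_F^2\le2Kp\;\E\norm{RW}_F^2$.
\end{lemma}

\begin{proof}
Let $\calF_i$ be the $\sigma$-field generated by $x_0$ and all $u_t,w_t,z_t$ with $t\le i\ell$, \emph{except the probe $v_i$}. Then $v_i$ is independent of $\calF_i$. All data from earlier blocks are $\calF_i$-measurable. So are $h_i$ and $r_i-Gv_i$, by \eqref{eq:unroll}, and hence so is column $i$ of $W$. Column $i$ of $RW$ thus has the form
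\[
\hat r_i=\sum_{j\le i}W_{ji}r_j=b_i+W_{ii}Gv_i,
\]
where $b_i$ and $W_{ii}$ are $\calF_i$-measurable. The vectors $\hat r_i$ and $b_i$ are square integrable, because $\norm W\le1$. Put $\xi_i=\hat r_iv_i^*-W_{ii}G$. Since $v_i$ is centered and isotropic,
\[
\E[\xi_i\mid\calF_i]=0,\qquad \E\big[\norm{\hat r_i}^2\mid\calF_i\big]=\norm{b_i}^2+W_{ii}^2\norm G_F^2 .
\]

For $a,a'\in\mathbb R^p$, Cauchy--Schwarz gives $\E\big[\langle a,v_i\rangle^2\langle a',v_i\rangle^2\big]\le K\norm a^2\norm{a'}^2$. Sum this as $a$ ranges over the real and imaginary parts of the rows of $G$, and $a'$ over the standard basis. The result is $\E\big[\norm{Gv_i}^2\norm{v_i}^2\big]\le Kp\norm G_F^2$. As a variance is at most the second moment,
\begin{align*}
\E\big[\norm{\xi_i}_F^2\mid\calF_i\big]
&\le\E\big[\norm{\hat r_i}^2\norm{v_i}^2\mid\calF_i\big]\\
&\le2p\norm{b_i}^2+2Kp\,W_{ii}^2\norm G_F^2
\le2Kp\,\E\big[\norm{\hat r_i}^2\mid\calF_i\big].
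\end{align*}
For $j<i$ the matrix $\xi_j$ is $\calF_i$-measurable, so the $\xi_i$ are orthogonal in $L^2$. Their sum is $RWV^*-(\tr W)G$. Taking expectations and summing over $i$ proves the lemma.
\end{proof}

\begin{lemma}[The Trace Is Large]\label{lem:trace}
If $N\ge N_0$, then $\tr W\ge N/2$ with probability at least $1-\delta/2$.
\end{lemma}

\begin{proof}
Apply AM--GM to the diagonal of the triangular matrix $W$. Since $H$ has rank at most $ms$,
\begin{equation}\label{eq:amgm}
\frac{\tr W}{N}\ge(\det W)^{1/N}=\det(I+H^*H)^{-1/(2N)}\ge(1+\norm H^2)^{-ms/(2N)} .
\end{equation}
A crude bound on $\norm H$ now suffices. By \eqref{eq:unroll} and \eqref{eq:moment} with $\tau=0$, and by Lemma~\ref{lem:powers}(b), every $t<T$ satisfies
\[
\E\norm{y_t}^2\le(\sigma_0+T)\,\nu\,(2\kappa T)^{2n}\le2\sigma_0\nu T(2\kappa T)^{2n}.
\]
The matrix $H$ consists of $sN\le T/2$ such outputs, so $\E[1+\norm H^2]\le2\sigma_0\nu T^2(2\kappa T)^{2n}$. By Markov's inequality, with probability at least $1-\delta/2$,
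\[
1+\norm H^2\le\frac{\sigma_0\nu}{\delta}\,(2\kappa\ell N)^{2n+2}\le(\Lambda N)^{5n},
\]
where we used $\sigma_0\nu/\delta\le\Lambda$ and $2\kappa\ell\le\Lambda$. On this event, \eqref{eq:amgm} is at least $1/2$ provided that $5msn\log_2(\Lambda N)/N\le2$.

The left side of this last condition decreases in $N$, so we check it at $N_0$. We have $msn\le\Lambda$, and $10\log_2\Lambda\le\Lambda$ because $\Lambda\ge\ell^3\ge64$. Thus $N_0\le\Lambda^2$, and the left side is at most $3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
By Lemmas~\ref{lem:size} and~\ref{lem:variance} and Markov's inequality, with probability at least $1-\delta/2$,
\[
(\tr W)^2\,\norm{\hat G-G}_F^2=\norm{RWV^*-(\tr W)G}_F^2\le8KpN\Gamma/\delta .
\]
By Lemma~\ref{lem:trace}, $(\tr W)^2\ge N^2/4$ with probability at least $1-\delta/2$. When both events occur, the claimed bound follows.
\end{proof}

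\section{From Markov Parameters to System Parameters}\label{sec:hk}

The remaining step is deterministic.

\begin{mdframed}
\begin{algorithm}[Ho--Kalman]\label{alg:hk}\mbox{}
\begin{description}
\item[Input:] The estimate $\hat G=(\hat X_0;\dots;\hat X_{2s})$ and the dimension $n$.
\item[Operation:]\mbox{}
\begin{enumerate}
\item Form the block Hankel matrices $\hat M=(\hat X_{i+j-1})_{i,j=1}^s$ and $\hat M_+=(\hat X_{i+j})_{i,j=1}^s$.
\item Let the columns of $Z$ be the top $n$ left singular vectors of $\hat M$. Put $\hat Q=Z^*\hat M$ and $\hat O=\hat M\hat Q^\dagger$.
\end{enumerate}
\item[Output:] $\hat A=Z^*\hat M_+\hat Q^\dagger$, the first $p$ columns $\hat B$ of $\hat Q$, the first $m$ rows $\hat C$ of $\hat O$, and $\hat D=\hat X_0$.
\end{description}
\end{algorithm}
\end{mdframed}

\begin{lemma}[Stability of Ho--Kalman]\label{lem:hk}
Let $\beta=2\sqrt s\,\kappa^3\max(\norm B,\norm C)$, and suppose that $\sqrt s\,\norm{\hat G-G}_F\le\eta\le1/(4\kappa^2)$. Then there is an invertible $U$ for which all four errors in Theorem~\ref{thm:main} are at most $\beta^3\eta$.
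\end{lemma}

\begin{proof}
Write $O=O_s$ and $Q=Q_s$. Lemma~\ref{lem:powers}(a) gives $\norm O,\norm Q\le\beta/(2\kappa^2)$ and $\norm A\le\beta/2$, and clearly $\beta\ge2$. The Hankel matrices of the true Markov parameters are $OQ$ and $OAQ$. Each contains any given $X_j$ at most $s$ times, so
\[
\hat M=OQ+\Delta,\qquad \hat M_+=OAQ+\Delta_+,\qquad \norm\Delta,\norm{\Delta_+}\le\eta .
\]

Let $U=Z^*O$, so that $\hat Q=UQ+Z^*\Delta$. By \eqref{eq:sigmamin} we have $\sigma_n(OQ)\ge\kappa^{-2}$. A perturbation of norm $\eta$ moves each singular value by at most $\eta$, so
\[
\sigma_n(\hat Q)=\sigma_n(\hat M)\ge\kappa^{-2}-\eta,\qquad
\sigma_n(U)\norm Q\ge\sigma_n(UQ)\ge\kappa^{-2}-2\eta\ge\frac1{2\kappa^2}.
\]
Hence $U$ is invertible with $\norm{U^{-1}}\le\beta$. Also $\hat Q\hat Q^\dagger=I$, and $J=\hat Q^\dagger U$ has norm at most $2\kappa^2\norm O\le\beta$.

The matrices $E=U^{-1}Z^*\Delta$ and $E_+=U^{-1}Z^*\Delta_+$ have norm at most $\beta\eta$. We have
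\[
U^{-1}\hat Q=Q+E ,
\]
and multiplying on the right by $J$ gives $QJ=I-EJ$. Therefore
\begin{align*}
U^{-1}\hat AU&=(AQ+E_+)J=A+(E_+-AE)J,\\
\hat OU&=(OQ+\Delta)J=O+(\Delta-OE)J .
\end{align*}
In each of these three displayed identities, the error term has norm at most $(\beta\eta+\beta^2\eta/2)\beta\le\beta^3\eta$. This proves the bounds for $A$, $B$ and $C$, since $B$ and $C$ are the first blocks of $Q$ and $O$. Finally, $\norm{D-\hat D}\le\norm{G-\hat G}_F\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta=\epsilon/\beta^3$, which is at most $1/(4\kappa^2)$, and let
\[
T_0=\ell\left\lceil N_0+\frac{32Kps\,\Gamma\beta^6}{\delta\epsilon^2}\right\rceil\le\frac{\poly(\calS)}{\epsilon^2}.
\]
For $T\ge T_0$, Theorem~\ref{thm:markov} gives $\sqrt s\,\norm{\hat G-G}_F\le\eta$ with probability at least $1-\delta$. Lemma~\ref{lem:hk} then bounds all four errors by $\epsilon$. The algorithm consists of one Cholesky factorization, one singular value decomposition, and a constant number of matrix products and (pseudo)inverses. All the matrices have dimensions at most $N+\ell(m+p)$, which gives the running time.
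\end{proof}

\end{document}
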